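\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}\setlist{nosep}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\gs}{\mathcal{X}}
\newcommand{\dx}[1]{\mathsf{d}(#1)}
\newcommand{\hx}[1]{\mathsf{h}(#1)}
\newcommand{\set}{\mathbb{X}}
\newcommand{\op}{\mathbf}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\p}{\mathord{\succ}}
\newcommand{\cop}{f^\star}
\newcommand{\header}[1]{\begin{center}\textit{#1}\end{center}}
\newcommand{\whiteqed}{\hfill$\square$}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Strong Observable Substitutability\\ and the Existence of Monotonic Stable Mechanisms}
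\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a matching market with contracts admits a stable mechanism that is IR monotonic, weakly Maskin monotonic, or dropping monotonic. \citet{HK26} show that the cumulative offer mechanism has each of these properties exactly under \emph{strong observable substitutability} (strong OS), provided that choice functions are observably substitutable across agents. We allow every stable mechanism and assume only the irrelevance of rejected contracts. First, a stable and IR monotonic mechanism exists if and only if strong OS holds. Second, strong OS is the maximal domain for each of the three properties: when it fails, adding one institution with one seat rules out even dropping monotonicity. Third, in any given market, a stable mechanism is weakly Maskin monotonic if and only if it always selects the agent-optimal element of a refinement of the stable set. Dropping monotonicity is attainable under the same condition whenever some institution admits all applicants.
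\end{abstract}

\newpage
\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

In matching with contracts \citep{HM05}, an agent can be matched to an institution on several different terms, and each institution selects contracts through a choice function. The standard way to clear such a market is the \emph{cumulative offer mechanism} (COM), a descendant of deferred acceptance \citep{GS62}. How well it performs depends on how substitutable the contracts are for the institutions.

\citet{HK26} have recently identified the substitutability condition that governs the monotonicity of the COM. They consider IR monotonicity and weak Maskin monotonicity, both due to \citet{KM10}, and a weaker property of their own, dropping monotonicity. Each says that nobody is hurt when agents withdraw certain claims. Their main theorem states that each property of the COM is equivalent to \emph{strong observable substitutability} (strong OS; \citealp{HKO23}). The theorem has two limitations. It presupposes \emph{observable substitutability across agents} (OSaA; \citealp{HKW21}), and it concerns a single mechanism. It therefore does not tell a designer who faces a violation of strong OS whether some other stable mechanism would be monotonic. This is a real possibility, since stable allocations can exist without OSaA, and since stability and dropping monotonicity do not single out the COM even under strong OS.

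This paper removes both limitations. Our only standing assumption is the irrelevance of rejected contracts.

We first characterize strong OS by the \emph{existence} of a monotonic stable mechanism (Theorem~\ref{thm:main}). For IR monotonicity, the equivalence holds in every market. For weak Maskin monotonicity, it holds under \emph{weak substitutability} \citep{HK08}, which is strictly weaker than OSaA. For dropping monotonicity, it holds if, in addition, any agent with several contracts at one institution is acceptable to some other institution. Two-agent examples show that neither proviso can be omitted. For the COM itself the second proviso is unnecessary, so the theorem of \citet{HK26} remains true with weak substitutability in place of OSaA (Theorem~\ref{thm:COM}). Both provisos disappear when necessity is understood in the usual maximal-domain sense. If strong OS fails, one can add a single institution with a single seat, and no new agent, so that no stable mechanism has any of the three properties (Theorem~\ref{thm:max}).

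We then turn to markets that need not be weakly substitutable. There, a stable and weakly Maskin monotonic mechanism can exist although strong OS fails, and we determine exactly when it does. Call a stable allocation \emph{secure} if no group of agents can displace another agent by replacing their contracts with ones they weakly prefer. In every market, a mechanism is stable and weakly Maskin monotonic if and only if it always selects the agent-optimal secure allocation (Theorem~\ref{thm:secure}). If some institution admits all applicants, the existence of that allocation at every profile is also necessary and sufficient for a stable and dropping monotonic mechanism to exist (Theorem~\ref{thm:open}).

After a review of earlier work in Section~\ref{sec:lit}, we set up the model in Section~\ref{sec:model}. Sections~\ref{sec:char} and~\ref{sec:secure} state the two groups of results, and Section~\ref{sec:proofs} proves them. The lemmas used there are proved in the appendix.

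\subsection{Monotonicity and Substitutability in the Literature}\label{sec:lit}

Two lines of research lead to our question. The first describes deferred acceptance through monotonicity. \citet{KM10} do so in the model without contracts. With contracts, the COM is the only stable and weakly Maskin monotonic mechanism under unilateral substitutability \citep{Afa16}, and more generally under strong OS \citep[Theorem~2]{HK26}. Theorem~\ref{thm:secure} extends these uniqueness results to all markets and also settles existence. Its closest relative is the theorem of \citet{HK17} that, with no substitutability assumption, at most one stable mechanism is strategy-proof. The truncation argument in its proof follows these papers.

The second line identifies maximal domains. \citet{HK08} show that weak substitutability is necessary, but not sufficient, to guarantee a stable allocation when the other institutions have unit demand. We reuse their construction in one case of Theorem~\ref{thm:max}. \citet{HKW21} find the maximal domain for stability and strategy-proofness, and Theorem~\ref{thm:max} is the counterpart of their result for monotonicity. \citet{DE26} let the population vary and impose a density condition on institutions' preferences, under which weak substitutability, observable substitutability, and substitutable completability coincide. We keep the population fixed, so these conditions remain distinct.

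The sufficiency of strong OS for the three monotonicity properties is due to \citet{HK26}. We include a short proof because it follows from the lemmas that we need for necessity.

\section{Preliminaries}\label{sec:model}

There are finite sets $D$ of \emph{agents}, $H$ of \emph{institutions}, and $\gs$ of \emph{contracts}. A contract $x$ names an agent $\dx{x}$ and an institution $\hx{x}$. We write $\gs_d$ and $\gs_h$ for the sets of contracts naming $d$ and $h$, and $\dx{M}$ for the set of agents named in $M\subseteq\gs$. An \emph{allocation} is a set $Y\subseteq \gs$ that names no agent twice. Agent $d$'s contract in $Y$ is $Y_d$, which is the \emph{null contract} $\varnothing$ if $d\notin\dx{Y}$. For allocations $X$ and $Y$, let
\[
Y[X]:=X\cup\{y\in Y:\dx{y}\notin\dx{X}\}
\]
be the allocation obtained by overwriting $Y$ with $X$.

A \emph{profile} $\p=(\p_d)_{d\in D}$ gives each agent $d$ a linear order on $\gs_d\cup\{\varnothing\}$. A contract $x$ is \emph{acceptable} if $x\succ_{\dx{x}}\varnothing$, and $\Ac(\p)$ is the set of all acceptable contracts. An agent's \emph{list} consists of her acceptable contracts, from best to worst. We write $Y\succeq Z$ if $Y_d\succeq_d Z_d$ for all $d$, and we put
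\[
U(Y,\p):=\{x\in\gs: x\succeq_{\dx{x}}Y_{\dx{x}}\}.
\]
This set contains $Y$ and the first contract on every list. If $Y\subseteq\Ac(\p)$, it is a subset of $\Ac(\p)$. A \emph{mechanism} $f$ maps each profile to an allocation.

\subsection{Choice Functions and Cumulative Offer Mechanisms}

From each menu $M\subseteq\gs$, institution $h$ chooses an allocation $C_h(M)\subseteq M\cap\gs_h$. Let $C_H(M):=\bigcup_h C_h(M)$ and $R_H(M):=M-C_H(M)$. We always assume the \emph{irrelevance of rejected contracts} (IRC; \citealp{AS13}):
\[
C_h(M)\subseteq M'\subseteq M\quad\Longrightarrow\quad C_h(M')=C_h(M).
\]
The same implication then holds for $C_H$, and $C_h(M)=C_H(M\cap\gs_h)$. Thus, whether $x$ is chosen depends only on the part of the menu that names $\hx{x}$. A \emph{market} is a tuple $(D,H,\gs,C_H)$ satisfying IRC.

An allocation $Y$ is \emph{stable} at $\p$ if (a) $Y\subseteq\Ac(\p)$ and $C_H(Y)=Y$, and (b) there is no \emph{block}, that is, no pair of $h\in H$ and $M\subseteq\gs$ with $C_h(Y\cup M)\neq C_h(Y)$ and $C_h(Y\cup M)\subseteq U(Y,\p)$. A mechanism is stable if it selects a stable allocation at every profile.

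An \emph{offer process} is a sequence $\op{x}=(x_1,\dots,x_n)$ of distinct contracts, possibly empty. We write $\set(\op{x})$ for its set of entries and $\op{x}^t$ for its prefix of length $t$. The process is \emph{observable} if $\dx{x_{t+1}}\notin\dx{C_H(\set(\op{x}^t))}$ for all $t<n$.

\begin{definition}
A \emph{run} at $\p$ is an observable offer process in which each agent's offers form, in order, an initial segment of her list. A run $\op{x}$ is \emph{complete} if every agent outside $\dx{C_H(\set(\op{x}))}$ has offered her entire list. Its \emph{outcome} is then $C_H(\set(\op{x}))$. A \emph{cumulative offer mechanism} (COM) is a mechanism that selects, at each profile, the outcome of some complete run.
\whiteqed
\end{definition}

In general, the outcome can depend on the order of offers and need not be an allocation, so a market may have several COMs or none. Under strong OS, defined next, it has exactly one (Lemma~\ref{lem:COM}).

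\subsection{Substitutability Conditions}

\begin{definition}
The choice functions $C_H$ are
\begin{itemize}
\item \emph{strongly OS} if $R_H(\set(\op{x}))\subseteq R_H(\set(\op{y}))$ whenever $\op{x}$ and $\op{y}$ are observable and $\set(\op{x})\subseteq\set(\op{y})$;
\item \emph{OSaA} if, for every observable $\op{x}$ of length $n\geq1$, each $x\in R_H(\set(\op{x}^{n-1}))\cap C_H(\set(\op{x}))$ satisfies $\dx{x}\in\dx{C_H(\set(\op{x}^{n-1}))}$;
\item \emph{weakly substitutable} if $R_H(F)\subseteq R_H(F')$ for all allocations $F\subseteq F'$.\whiteqed
\end{itemize}
\end{definition}

An observable process stays observable when all contracts outside a given $\gs_h$ are deleted. Hence $C_H$ is strongly OS if and only if each $C_h$ is, as the choice function of a one-institution market. The same is clearly true of weak substitutability.

Strong OS implies OSaA. In turn, OSaA implies weak substitutability, because every ordering of an allocation is observable and no agent appears in it twice. The latter implication is strict.

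\begin{ex}[Weak substitutability does not imply OSaA]
There is one institution $h$, and the contracts are $x_1,x_2,x_3,y_2,y_3$, where subscripts indicate agents. The institution chooses the best available set according to
\[
\{x_1,x_2,x_3\}\succ_h\{y_3\}\succ_h\{y_2\}\succ_h[\text{proper subsets of }\{x_1,x_2,x_3\}\text{, larger ones first}].
\]
From an allocation, it takes $y_3$ alone if possible, otherwise $y_2$ alone if possible, and otherwise everything. It is therefore weakly substitutable. The process $(x_1,x_3,y_2,y_3,x_2)$ is observable. Only $y_3$ is held after the fourth offer, yet $x_1$ is chosen after the fifth, which violates OSaA.
\whiteqed
\end{ex}

\section{Characterizations of Strong OS by Stable Mechanisms}\label{sec:char}

We begin by recalling the three monotonicity properties from \citet{KM10} and \citet{HK26}.

\begin{definition}
Let $Y$ be an allocation. A profile $\p'$ is
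\begin{itemize}
\item an \emph{IR monotonic transformation} of $\p$ at $Y$ if $w\succ'_d Y_d$ and $w\succ'_d\varnothing$ imply $w\succ_d Y_d$, for all $d$ and $w\in\gs_d$;
\item a \emph{monotonic transformation} of $\p$ at $Y$ if $w\succ'_d Y_d$ implies $w\succ_d Y_d$, for all $d$ and $w\in\gs_d\cup\{\varnothing\}$;
\item a \emph{dropping transformation} of $\p$ at $Y$ if its lists arise from those of $\p$ by deleting a (possibly empty) set of contracts outside $Y$.
\end{itemize}
A mechanism $f$ is \emph{IR monotonic}, \emph{weakly Maskin monotonic}, or \emph{dropping monotonic} if $f(\p')\succeq' f(\p)$ whenever $\p'$ is a transformation of $\p$ at $f(\p)$ of the first, second, or third kind, respectively.
\whiteqed
\end{definition}

For a stable mechanism, each of these properties implies the next. Our result for the weakest one involves a mild requirement on agents' alternatives.

\begin{definition}
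An agent $d$ is \emph{captive} if there is an institution $h$ such that $d$ has at least two contracts with $h$, while $C_H(\{s\})=\emptyset$ for every $s\in\gs_d-\gs_h$.
\whiteqed
\end{definition}

For instance, no agent is captive if each agent would be accepted, as the sole applicant, by at least two institutions.

\begin{thm}\label{thm:main}
Consider the following statements about a market:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some stable mechanism is IR monotonic;
\item some stable mechanism is weakly Maskin monotonic;
\item some stable mechanism is dropping monotonic;
\item $C_H$ is strongly OS.
\end{enumerate}
In every market, \textup{(i)} and \textup{(iv)} are equivalent and imply \textup{(ii)} and \textup{(iii)}. If $C_H$ is weakly substitutable, then \textup{(i)}, \textup{(ii)}, and \textup{(iv)} are equivalent. If, moreover, no agent is captive, then all four are equivalent.
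\end{thm}
\begin{proof}See Section~\ref{pf:main}.\end{proof}

The main difficulty is the implication from (iii) to (iv). A market can have many stable and dropping monotonic mechanisms, so one cannot first identify the mechanism and then study it. We instead insert a contract with another institution into the middle of an agent's list. Either she obtains something better, which she must keep when the inserted contract is dropped again, or we find a smaller counterexample.

When the mechanism is known to be a COM, captive agents do no harm. The next result is Theorem~1 of \citet{HK26} with OSaA relaxed to weak substitutability. The order of offers may vary arbitrarily with the profile.

\begin{thm}\label{thm:COM}
Let $C_H$ be weakly substitutable and let $f$ be a COM. Then each of IR monotonicity, weak Maskin monotonicity, and dropping monotonicity of $f$ is equivalent to strong OS of $C_H$.
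\end{thm}
\begin{proof}See Section~\ref{pf:COM}.\end{proof}

Neither proviso in these theorems can be omitted. For the first example, call an institution $o$ \emph{open} if it has exactly one contract $o_d$ with each agent $d$ and $C_o(M)=M\cap\gs_o$ for all $M$.

\begin{ex}[Weak substitutability cannot be omitted]\label{ex:compl}
There are two agents, an open institution $o$, and an institution $h$ with contracts $x_1$ and $x_2$. Institution $h$ chooses both contracts if both are available, and nothing otherwise. No agent is captive. Weak substitutability fails, and hence so does strong OS.

Each profile has exactly one stable allocation. It is $\{x_1,x_2\}$ if both contracts head their agents' lists, and it is $\Ac(\p)\cap\gs_o$ otherwise. A stable allocation remains stable after a monotonic transformation at it, so the unique stable mechanism is weakly Maskin monotonic. Thus (ii) does not imply (iv). If $o$ is removed, the same reasoning applies and the unique stable mechanism is a COM, so Theorem~\ref{thm:COM} needs its hypothesis as well.
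\whiteqed
\end{ex}

\begin{ex}[A single captive agent breaks the equivalence]\label{ex:captive}
There are two agents. Institution $h$ has contracts $x_1,y_1,x_2,y_2$ and chooses according to
\[
\{y_1,y_2\}\succ_h\{y_1\}\succ_h\{x_2\}\succ_h\{x_1\}\succ_h\{y_2\}\succ_h\emptyset .
\]
A second institution has one contract $s_2$, with agent $2$, and always accepts it. Only agent $1$ is captive. Since allocations have at most two elements and no singleton is rejected, $C_H$ is weakly substitutable. It is not strongly OS: both $(x_1,y_2)$ and $(x_1,x_2,y_1,y_2)$ are observable, and $y_2$ is rejected from the first but chosen from the second.

Define $f$ as follows. If $y_1$ is acceptable, give $y_1$ to agent $1$ and give agent $2$ her favorite among $y_2$, $s_2$, and $\varnothing$. This allocation is stable, and it is unchanged when unassigned contracts are dropped. If $y_1$ is unacceptable, use the COM of the market from which $y_1$ has been deleted. There, each institution picks one contract by a fixed ranking, so strong OS holds and the COM is stable and dropping monotonic. Dropping unassigned contracts never leads from one case to the other. Hence $f$ is stable and dropping monotonic, and (iii) does not imply (iv).
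\whiteqed
\end{ex}

Both examples depend on a lack of competition among institutions. Call an institution \emph{single-seat} if it has exactly one contract with each agent, ranks the agents strictly, and always chooses only the contract of its highest-ranked applicant, if it has any applicant. One such institution is enough to expose any violation of strong OS.

\begin{thm}\label{thm:max}
Fix any market and any one of the three monotonicity properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C_H$ is strongly OS if and only if every market obtained by adding one single-seat institution has a stable mechanism with that property.
\item If the market already contains two single-seat institutions with opposite rankings, then statements \textup{(i)--(iv)} of Theorem~\ref{thm:main} are equivalent.
\end{enumerate}
\end{thm}
\begin{proof}See Section~\ref{pf:max}.\end{proof}

By part (a), the strongly OS choice functions form the largest class that includes the single-seat ones and guarantees a stable mechanism with the given property. In the language of \citet{HK26}, strong OS is ``almost necessary'' for each of the three properties. This contrasts with their Theorem~5, by which it is not almost necessary for the weak group strategy-proofness of the COM.

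\section{Monotonic Stable Mechanisms without Substitutability}\label{sec:secure}

Example~\ref{ex:compl} shows that strong OS is not the exact condition for weak Maskin monotonicity in an arbitrary fixed market. No other condition imposed separately on each institution is exact either. Indeed, institution $h$ of that example admits a stable and weakly Maskin monotonic mechanism on its own, as does any single-seat institution, but by Theorem~\ref{thm:max} the two together need not. The exact condition involves the following refinement of stability.

\begin{definition}
An allocation $X$ \emph{upsets} an allocation $Y$ at $\p$ if
\[
X\subseteq U(Y,\p),\qquad C_H(Y[X])=X,\qquad\text{and}\qquad \dx{Y}\not\subseteq\dx{X}.
\]
An allocation is \emph{secure} at $\p$ if it is stable and no allocation upsets it. A secure allocation $Y$ is the \emph{agent-optimal secure allocation} if $Y\succeq Y'$ for every secure $Y'$.
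\whiteqed
\end{definition}

In an upset, the agents in $\dx{X}$ replace their contracts with weakly better ones, and the others leave theirs on the table. The institutions then retain exactly $X$, and somebody loses her position. Unlike in a block, an institution cannot fall back on a contract that has been replaced. To illustrate, let the lists in Example~\ref{ex:captive} be $(x_1,y_1)$ and $(x_2,y_2)$. The only stable allocation is $\{y_1,y_2\}$, and $\{x_1\}$ upsets it because $C_H(\{x_1,y_2\})=\{x_1\}$.

\begin{thm}\label{thm:secure}
In every market, a mechanism is stable and weakly Maskin monotonic if and only if it selects the agent-optimal secure allocation at every profile. In particular, there is at most one such mechanism, and there is one exactly when that allocation exists at every profile.
\end{thm}
\begin{proof}See Section~\ref{pf:secure}.\end{proof}

Under weak substitutability, the mere existence of secure allocations is enough.

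\begin{cor}\label{cor:secure}
$C_H$ is strongly OS if and only if it is weakly substitutable and every profile has a secure allocation. In that case, the COM selects the agent-optimal secure allocation.
\end{cor}
\begin{proof}See Section~\ref{pf:cor}.\end{proof}

Under strong OS, the COM outcome can be Pareto dominated for the agents by another stable allocation; see the last example in Appendix~A of \citet{HK26}. By Corollary~\ref{cor:secure}, such an allocation is never secure. The classical optimality of deferred acceptance thus survives within the secure allocations.

Finally, an open institution closes the gap between dropping monotonicity and weak Maskin monotonicity, whatever the other choice functions are.

\begin{thm}\label{thm:open}
Suppose that the market contains an open institution $o$. Then it has a stable and dropping monotonic mechanism if and only if it has a stable and weakly Maskin monotonic mechanism $g$. In that case, every stable and dropping monotonic $f$ satisfies $g(\p)\succeq f(\p)$ for all $\p$, with $g(\p)=f(\p)$ whenever $\Ac(\p)\cap\gs_o=\emptyset$.
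\end{thm}
\begin{proof}See Section~\ref{pf:open}.\end{proof}

Our results decide statements (i) and (ii) of Theorem~\ref{thm:main} in every market. For statement (iii), they give the maximal domain, but an exact condition in a fixed market only under the hypotheses of Theorem~\ref{thm:main}, \ref{thm:max}(b), or~\ref{thm:open}. We leave the remaining markets open.

\section{Proofs}\label{sec:proofs}

We first fix a convention. Two profiles with the same lists are dropping transformations of each other, so a stable and dropping monotonic mechanism treats them alike. We therefore specify profiles by their lists. In particular, $\p|M$ denotes the profile obtained from $\p$ by deleting all contracts outside $M$ from the lists.

The main arguments rest on six lemmas, which are proved in Appendix~\ref{app}. The first collects standard facts.

\begin{lem}\label{lem:stable}
Let $\p$ be a profile.
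\begin{enumerate}[label=\textup{(\alph*)}]
\item An allocation $Y$ is stable if and only if $Y\subseteq\Ac(\p)$ and $C_H(U(Y,\p))=Y$.
\item If $\Ac(\p)$ is an allocation, then $C_H(\Ac(\p))$ is the only stable allocation.
\item If the outcome $Y$ of a complete run $\op{x}$ is an allocation, then $U(Y,\p)\subseteq\set(\op{x})$ and $Y$ is stable.
\end{enumerate}
\end{lem}

Call an allocation $W\subseteq\Ac(\p)$, stable or not, \emph{protected} at $\p$ if
\[
F\cap W\subseteq C_H(F)\quad\text{for every allocation }F\subseteq U(W,\p).
\]
For an offer process $\op{x}$, let $L(\op{x})$ be the allocation consisting of the latest offer of each agent in $\dx{\set(\op{x})}$. Call $\op{x}$ \emph{orderly} if $C_H(\set(\op{x}))\subseteq L(\op{x})$. By IRC, an orderly process satisfies $C_H(\set(\op{x}))=C_H(L(\op{x}))$.

\begin{lem}\label{lem:protected}
Every stable and protected allocation is secure. If $C_H$ is weakly substitutable, then every secure allocation is protected.
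\end{lem}

\begin{lem}\label{lem:above}
Let $\op{x}$ be a run at $\p$ whose proper prefixes are orderly, and let $W$ be protected at $\p$. Then $\set(\op{x})\subseteq U(W,\p)$.
\end{lem}

\begin{lem}\label{lem:COM}
Let $C_H$ be strongly OS. Then all complete runs at $\p$ have the same outcome $\cop(\p)$. It is a stable and protected allocation, and $\cop(\p)\succeq W$ for every $W$ that is protected at $\p$.
\end{lem}

\begin{lem}\label{lem:sOS}
Suppose that a stable and protected allocation exists at every profile $\p$ such that $\Ac(\p)\subseteq\gs_h$ for some $h$. Then $C_H$ is strongly OS.
\end{lem}

Given a stable mechanism $f$, a \emph{witness} is a triple $(\p,F,y)$ in which $F\subseteq U(f(\p),\p)$ is an allocation and $y\in f(\p)\cap R_H(F)$. Thus $f(\p)$ is protected if and only if no witness has the profile $\p$. A witness is \emph{reduced} if $\Ac(\p)=F\cup f(\p)$.

\begin{lem}\label{lem:witness}
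Let $f$ be stable and dropping monotonic, let $(\p,F,y)$ be a witness, and let $Y=f(\p)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The triple $(\p|(F\cup Y),F,y)$ is also a witness.
\item Suppose that $(\p,F,y)$ is reduced. Then $\Ac(\p)=U(Y,\p)$, the first entries of the lists form $Y[F]$, agent $\dx{y}$ lists only $y$, and any agent $d$ who lists more than one contract has the list $(F_d,Y_d)$. If $C_H$ is weakly substitutable, some agent lists two contracts with $\hx{y}$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) hold by definition. Four implications remain.

\subsubsection{Proof that (iv) implies (i)}

We show that the stable mechanism $\cop$ of Lemma~\ref{lem:COM} is IR monotonic. Let $Y=\cop(\p)$, let $\p'$ be an IR monotonic transformation of $\p$ at $Y$, and put $W:=Y\cap\Ac(\p')$. Note that $W\succeq'Y$. Each $x\in U(W,\p')$ is acceptable at $\p'$ and satisfies $x\succeq'_{\dx{x}}Y_{\dx{x}}$, so it belongs to $U(Y,\p)$. Since $Y$ is protected at $\p$ and $W\subseteq Y$, it follows that $W$ is protected at $\p'$. Lemma~\ref{lem:COM} gives $\cop(\p')\succeq'W\succeq'Y$.
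\qed

\subsubsection{Proof that (i) implies (iv)}

Let $f$ be stable and IR monotonic. Fix $\p$, let $Y=f(\p)$, and take an allocation $F\subseteq U(Y,\p)$. The profile $\p':=\p|F$ is an IR monotonic transformation of $\p$ at $Y$, and $f(\p')=C_H(F)$ by Lemma~\ref{lem:stable}(b). Hence $C_H(F)\succeq'Y$. Each $y\in F\cap Y$ is the only contract on its agent's list at $\p'$, so $y\in C_H(F)$. Thus $f(\p)$ is always protected, and Lemma~\ref{lem:sOS} applies.
\qed

\subsubsection{Proof that (ii) implies (iv) under weak substitutability}

By Theorem~\ref{thm:secure}, whose proof uses only Lemma~\ref{lem:stable}, every profile has a secure allocation. That allocation is protected by Lemma~\ref{lem:protected}, and Lemma~\ref{lem:sOS} applies.
\qed

\subsubsection{Proof that (iii) implies (iv) under both provisos}

Assume that $C_H$ is weakly substitutable, that no agent is captive, and that $f$ is stable and dropping monotonic. Fix $h\in H$. By Lemma~\ref{lem:sOS}, it suffices to show that no witness has $\Ac(\p)\subseteq\gs_h$.

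\header{Step 1: ordering the alternatives to $h$}

Consider the agents who have at least two contracts with $h$, and let $m\geq0$ be their number. None is captive, so each such agent $d$ has a contract $s_d\notin\gs_h$ with $C_H(\{s_d\})=\{s_d\}$. These contracts form an allocation $S$. By IRC, $C_H(S')\neq\emptyset$ for every non-empty $S'\subseteq S$. We can therefore name these agents $m,m-1,\dots,1$ in turn so that $s_i\in C_H(\{s_1,\dots,s_i\})$ for each $i$. Weak substitutability and $\hx{s_i}\neq h$ then give
\begin{equation}\label{eq:safe}
s_i\in M\subseteq\gs_h\cup\{s_1,\dots,s_i\}\quad\Longrightarrow\quad s_i\in C_H(M).
\end{equation}

\header{Step 2: a minimal witness}

Call a witness $(\p,F,y)$ \emph{admissible} if $F\subseteq\gs_h$ and there is an index $j\in\{0,\dots,m\}$ such that
\begin{itemize}
\item $\Ac(\p)\subseteq\gs_h\cup\{s_1,\dots,s_j\}$, and
\item each of the agents $1,\dots,j$ lists at most one contract with $h$.
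\end{itemize}
A witness with $\Ac(\p)\subseteq\gs_h$ is admissible with index $0$. It is thus enough to rule out admissible witnesses.

Suppose that one exists, and call $|\Ac(\p)\cap\gs_h|$ its \emph{size}. Among the admissible witnesses of least size, choose $(\p,F,y)$ with $|\Ac(\p)|$ minimal. Let $j$ be an index for it, and let $Y=f(\p)$. The two displayed conditions survive the deletion of contracts from lists, so the witness is reduced by Lemma~\ref{lem:witness}(a). By Lemma~\ref{lem:witness}(b), some agent lists two contracts with $h$. Let $i\in\{1,\dots,m\}$ be the lowest-numbered such agent. Her list is $(F_i,Y_i)$, and $i>j$.

Let $\p^+$ be the profile obtained by changing her list to $(F_i,s_i,Y_i)$, and let $Z:=f(\p^+)$. If $Z_i=F_i$, then $\p$ is a dropping transformation of $\p^+$ at $Z$, which gives the false conclusion $Y_i\succeq_iF_i$. So $Z_i\neq F_i$, and therefore
\[
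s_i\in U(Z,\p^+)\subseteq\gs_h\cup\{s_1,\dots,s_i\}.
\]
By \eqref{eq:safe} and Lemma~\ref{lem:stable}(a), $Z_i=s_i$.

\header{Step 3: a smaller witness}

Suppose first that $y\in Z$. The contracts in $F$ head their lists at $\p^+$, so $F\subseteq U(Z,\p^+)$ and $(\p^+,F,y)$ is a witness. By Lemma~\ref{lem:witness}(a), so is $(\p^+|(F\cup Z),F,y)$. In the latter, agent $i$ has the list $(F_i,s_i)$. Agents $1,\dots,i-1$ list at most one contract with $h$ by the choice of $i$. This witness is therefore admissible with index $i$. It has smaller size because $Y_i$ has been deleted, a contradiction.

Suppose next that $y\notin Z$. Agent $\dx{y}$ lists only $y$, so she is unmatched in $Z$. Hence
\[
F':=(Z\cap\gs_h)\cup\{y\}
\]
is an allocation contained in $U(Z,\p^+)$. Lemma~\ref{lem:stable}(a) and IRC give $C_h(F')=Z\cap\gs_h$, so $y\in R_H(F')$. Moreover, $F'\subseteq\Ac(\p)=U(Y,\p)$. Thus $(\p,F',y)$ is an admissible witness, and by Lemma~\ref{lem:witness}(a) so is $(\p|(F'\cup Y),F',y)$. The contract $F_i\in\gs_h$ lies in neither $F'$ nor $Y$. The last witness therefore has smaller size, again a contradiction.
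\qed

\subsection{Proof of Theorem~\ref{thm:COM}}\label{pf:COM}

The mechanism $f$ is stable by Lemma~\ref{lem:stable}(c). If $C_H$ is strongly OS, then $f=\cop$, which has all three properties as shown above.

Conversely, suppose that $f$ is dropping monotonic. By Lemma~\ref{lem:sOS}, it suffices to show that there is no witness. If there is one, choose $(\p,F,y)$ with $|\Ac(\p)|$ minimal, and let $Y=f(\p)$. This witness is reduced by Lemma~\ref{lem:witness}(a). Take a complete run at $\p$ with outcome $Y$. By Lemmas~\ref{lem:stable}(c) and~\ref{lem:witness}(b), every acceptable contract is offered in this run, and some agent makes two offers.

Let $d$ be the first agent to make a second offer, and let $P$ be the set of offers made before she does so. Then $P\subseteq Y[F]$ and $F_d\in R_H(P)$. By weak substitutability, both $F_d$ and $y$ are rejected from $Y[F]$. They are distinct, since $\dx{y}$ lists one contract. By IRC, $y$ is rejected from $F':=Y[F]-\{F_d\}$, so $(\p,F',y)$ is a witness. As $F_d\notin F'\cup Y$, Lemma~\ref{lem:witness}(a) yields a witness with fewer acceptable contracts, a contradiction.
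\qed

\subsection{Proof of Theorem~\ref{thm:max}}\label{pf:max}

We first recall the construction of \citet{HK08}. Suppose that weak substitutability fails. Then there are an institution $h$, an allocation $F\cup\{x_2\}\subseteq\gs_h$, and a contract $x_1\in F$ that is rejected from $F$ but chosen from $F\cup\{x_2\}$. Call the agents of $x_1$ and $x_2$ agents $1$ and $2$. Suppose that a single-seat institution $k\neq h$ ranks agent $1$ above agent $2$, and let $s_1,s_2$ be its contracts with them. Give agent $1$ the list $(x_1,s_1)$ and agent $2$ the list $(s_2,x_2)$. Every other agent lists only her contract in $F$, if she has one.

No allocation $Y$ is stable at this profile. Otherwise $U:=U(Y,\p)$ contains $F\cup\{s_2\}$ and satisfies $C_H(U)=Y$, and both of the following cases are contradictory.
\begin{itemize}
\item If $s_2\in Y$, then $U\cap\gs_h=F$. So $x_1\notin Y$ and $s_1\in U$, and $k$ rejects $s_2$.
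\item If $s_2\notin Y$, then $U\cap\gs_h=F\cup\{x_2\}$. So $x_1\in Y$ and $s_1\notin U$, and $k$ chooses $s_2$.
\end{itemize}

We now prove part (a). A single-seat institution is strongly OS. Hence, if $C_H$ is strongly OS, so is every enlarged market, and Theorem~\ref{thm:main} provides a stable mechanism with all three properties. Suppose that $C_H$ is not strongly OS. If it is not weakly substitutable, add an institution $k$ as above, so that no stable mechanism exists. If it is weakly substitutable, add any single-seat institution. The enlarged market is weakly substitutable, has no captive agent, and is not strongly OS. By Theorem~\ref{thm:main}, none of its stable mechanisms has any of the three properties.

For part (b), we need only show that (iii) implies (iv). Any two agents are ranked in the required order by one of the two single-seat institutions, neither of which violates weak substitutability itself. The existence of a stable mechanism therefore forces weak substitutability. No agent is captive, so Theorem~\ref{thm:main} applies.
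\qed

\subsection{Proof of Theorem~\ref{thm:secure}}\label{pf:secure}

\header{The ``if'' part}

Suppose that $f$ always selects the agent-optimal secure allocation. It is then stable. Let $\p'$ be a monotonic transformation of $\p$ at $Y=f(\p)$. Then $Y\subseteq\Ac(\p')$ and $Y\subseteq U(Y,\p')\subseteq U(Y,\p)$. By Lemma~\ref{lem:stable}(a) and IRC, $Y$ is stable at $\p'$. An allocation that upsets $Y$ at $\p'$ would also upset it at $\p$. Hence $Y$ is secure at $\p'$, and $f(\p')\succeq'Y$.

\header{The ``only if'' part}

Let $f$ be stable and weakly Maskin monotonic. We use the following invariance property:
\begin{equation}\label{eq:append}
\begin{gathered}
\text{if $\p'$ arises from $\p$ by appending contracts to the lists}\\
\text{of agents in $\dx{f(\p)}$, then $f(\p')=f(\p)$.}
\end{gathered}
\end{equation}
To see this, note that $\p'$ is a monotonic transformation of $\p$ at $f(\p)$, so $f(\p')\succeq'f(\p)$. In particular, $f(\p')$ contains no appended contract. Hence $\p$ is a dropping transformation of $\p'$ at $f(\p')$, and $f(\p)\succeq f(\p')$. The two profiles agree on all these comparisons, which proves \eqref{eq:append}.

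Fix $\p$. To show that $Y=f(\p)$ is secure, suppose that $X$ upsets it. By Lemma~\ref{lem:stable}(b), $f(\p|Y[X])=C_H(Y[X])=X$. Since $X\subseteq U(Y,\p)$, the profile $\p':=\p|(X\cup Y)$ arises from $\p|Y[X]$ by appending $Y_d$ to the lists of some agents $d\in\dx{X}$. So $f(\p')=X$ by \eqref{eq:append}. But $\p'$ is a dropping transformation of $\p$ at $Y$, so $X\succeq'Y$. This fails for an agent in $\dx{Y}-\dx{X}$.

To show optimality, let $W$ be any secure allocation at $\p$. Put $\p^W:=\p|U(W,\p)$ and $Z:=f(\p^W)$. Then $Z\subseteq U(W,\p)$ and $Z\subseteq W[Z]\subseteq U(Z,\p^W)$. Lemma~\ref{lem:stable}(a) and IRC give $C_H(W[Z])=Z$. As $Z$ does not upset $W$, we must have $\dx{W}\subseteq\dx{Z}$, and hence $Z\succeq W$. Finally, $\p$ arises from $\p^W$ by appending contracts to the lists of agents in $\dx{W}\subseteq\dx{Z}$. By \eqref{eq:append}, $f(\p)=Z\succeq W$.
\qed

\subsection{Proof of Corollary~\ref{cor:secure}}\label{pf:cor}

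Strong OS implies weak substitutability. Under weak substitutability, Lemma~\ref{lem:protected} shows that the secure allocations are exactly the stable and protected ones. The claims now follow from Lemmas~\ref{lem:COM} and~\ref{lem:sOS}.
\qed

\subsection{Proof of Theorem~\ref{thm:open}}\label{pf:open}

Let $f$ be stable and dropping monotonic. We show that $f$ always selects a secure allocation, that it selects the agent-optimal one when no contract with $o$ is acceptable, and that an agent-optimal secure allocation exists at every profile. All claims then follow from Theorem~\ref{thm:secure}. Since $o$ rejects none of its contracts, Lemma~\ref{lem:stable}(a) shows that every allocation $Z$ that is stable at a profile $\p$ satisfies
\begin{equation}\label{eq:open}
U(Z,\p)\cap\gs_o\subseteq Z,\quad\text{that is,}\quad Z_d\succeq_do_d\text{ for all }d.
\end{equation}

\header{Step 1: $f(\p)$ is secure}

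Suppose that $X$ upsets $Y=f(\p)$. Let $\p':=\p|(X\cup Y)$, and let $E$ be the set of agents who list two contracts at $\p'$. Each $d\in E$ has the list $(X_d,Y_d)$, and $X_d\neq o_d$ by \eqref{eq:open}. Form $\p^+$ from $\p'$ by inserting $o_d$ between $X_d$ and $Y_d$ for each $d\in E$ with $Y_d\neq o_d$. Every agent in $E$ now ranks $o_d$ second, and the first entries of the lists form $Y[X]$. By \eqref{eq:open}, $Z:=f(\p^+)$ satisfies
\[
Y[X]\subseteq U(Z,\p^+)\subseteq Y[X]\cup\gs_o .
\]
Every institution other than $o$ thus chooses the same contracts from $U(Z,\p^+)$ as from $Y[X]$. Hence $Z-\gs_o=X-\gs_o$, and $Z_d=X_d$ for all $d\in E$.

It follows that $\p'$ is a dropping transformation of $\p^+$ at $Z$, so $f(\p')$ also gives $X_d$ to each $d\in E$. Then $U(f(\p'),\p')=Y[X]$, and $f(\p')=C_H(Y[X])=X$. But $\p'$ is a dropping transformation of $\p$ at $Y$ as well. So $X\succeq'Y$, which fails for an agent in $\dx{Y}-\dx{X}$.

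\header{Step 2: $f(\p)$ is agent-optimal if $\Ac(\p)\cap\gs_o=\emptyset$}

Let $Y$ be secure at such a profile $\p$. Form $\p^+$ by inserting $o_d$ immediately after $Y_d$ for each $d\in\dx{Y}$. Let $Z:=f(\p^+)$ and $X:=Z-\gs_o$. By \eqref{eq:open}, $X\subseteq U(Y,\p)$, and each $d\in\dx{Y}-\dx{X}$ has $Z_d=o_d$. Therefore
\[
X\subseteq Y[X]\subseteq U(Z,\p^+)-\gs_o .
\]
The choice from the last set is $X$, so $C_H(Y[X])=X$ by IRC. Since $Y$ is secure, $\dx{Y}\subseteq\dx{X}$. Thus $Z=X$, and $\p$ is a dropping transformation of $\p^+$ at $Z$. We conclude that $f(\p)\succeq X\succeq Y$.

\header{Step 3: all other profiles}

Given any $\p$, form $\p^0$ by cutting each list that contains $o_d$ just before $o_d$. For an allocation $Y^0\subseteq\Ac(\p^0)$, let
\[
Y:=Y^0\cup\{o_d\in\Ac(\p):d\notin\dx{Y^0}\}.
\]
The map $Y^0\mapsto Y$ preserves every agent's comparisons, and $U(Y,\p)=U(Y^0,\p^0)\cup(Y\cap\gs_o)$. By Lemma~\ref{lem:stable}(a) and \eqref{eq:open}, it is a bijection from the stable allocations at $\p^0$ to those at $\p$.

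This bijection preserves security in both directions. If $X^0$ upsets $Y^0$, put $X:=X^0\cup\{o_d\in Y:d\notin\dx{X^0}\}$. Then $Y[X]=Y^0[X^0]\cup(X\cap\gs_o)$, so $X$ upsets $Y$. Conversely, if $X$ upsets $Y$, put $X^0:=X-\gs_o$. Since $X\cap\gs_o\subseteq Y$, we have $Y^0[X^0]=Y[X]-\gs_o$, from which $X^0$ is chosen. An agent $d\in\dx{Y}-\dx{X}$ has $Y_d\in R_H(Y[X])$, so $Y_d\neq o_d$ and $d\in\dx{Y^0}-\dx{X^0}$. Hence $X^0$ upsets $Y^0$.

By Steps 1 and 2, $f(\p^0)$ is the agent-optimal secure allocation at $\p^0$. Its image is the agent-optimal secure allocation at $\p$.
\qed

\appendix

\section{Proofs of the Lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:stable}}

For part (a), write $U=U(Y,\p)$. If $Y$ is stable, then $(h,U)$ is not a block, so $C_h(U)=C_h(Y)$ for every $h$. Hence $C_H(U)=Y$. Conversely, suppose that $Y\subseteq\Ac(\p)$ and $C_H(U)=Y$. By IRC, $C_h(M)=Y\cap\gs_h$ whenever $Y\subseteq M\subseteq U$. In particular, $C_H(Y)=Y$. If $Z:=C_h(Y\cup M)\subseteq U$ for some $h$ and $M$, then IRC gives $Z=C_h(Y\cup Z)=C_h(Y)$. So there is no block.

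Part (b) follows from (a), because in this case $U(Y,\p)=\Ac(\p)$ for every $Y\subseteq\Ac(\p)$.

For part (c), an agent in $\dx{Y}$ has offered her list at least down to her contract in $Y$, and any other agent has offered all of it. So $Y\subseteq U(Y,\p)\subseteq\set(\op{x})\subseteq\Ac(\p)$, and stability follows from IRC and (a).
\qed

\subsection{Proof of Lemma~\ref{lem:protected}}

If $X$ upsets $Y$, then $Y[X]\subseteq U(Y,\p)$ is an allocation from which a contract of $Y$ is rejected. This proves the first claim.

For the second, assume weak substitutability and let $Y$ be stable but not protected. Among the allocations $F\subseteq U(Y,\p)$ with $R_H(F)\cap Y\neq\emptyset$, choose one that minimizes $|F-Y|$. Replacing $F$ with $Y[F]$ leaves $F-Y$ unchanged and preserves all rejections, so we may assume that $\dx{Y}\subseteq\dx{F}$. Let $X:=C_H(F)$. A rejected contract in $F-Y$ could be deleted from $F$ without changing the choice, contrary to minimality. Hence $F-X\subseteq Y$, and together with $\dx{Y}\subseteq\dx{F}$ this gives $F=Y[X]$. The agent of a contract in $R_H(F)\cap Y$ lies in $\dx{Y}-\dx{X}$. So $X$ upsets $Y$.
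\qed

\subsection{Proof of Lemma~\ref{lem:above}}

We adapt the optimality argument of \citet{GS62}. Suppose that $x_{t+1}$ is the first offer outside $U(W,\p)$, and let $d$ be its agent. Then $W_d\succ_dx_{t+1}\succ_d\varnothing$, so $d$ has already offered $W_d$. All her earlier offers are weakly better than $W_d$, so $W_d\in L(\op{x}^t)$. Since $L(\op{x}^t)\subseteq U(W,\p)$ and $W$ is protected,
\[
W_d\in C_H(L(\op{x}^t))=C_H(\set(\op{x}^t)).
\]
This contradicts the observability of $\op{x}$.
\qed

\subsection{Proof of Lemma~\ref{lem:COM}}

An offer that is not its agent's latest was rejected just before she made her next offer, and under strong OS it stays rejected. Hence every run is orderly. Let $\op{x}$ be a complete run at $\p$ with outcome $Y$. Then $Y\subseteq L(\op{x})$ is an allocation. By Lemma~\ref{lem:stable}(c), it is stable and $U(Y,\p)\subseteq\set(\op{x})$. Any allocation $F\subseteq U(Y,\p)$ is the set of entries of an observable process, so strong OS gives $R_H(F)\subseteq R_H(\set(\op{x}))$. The latter set is disjoint from $Y$, so $Y$ is protected.

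Let $W$ be protected. Lemma~\ref{lem:above} gives $\set(\op{x})\subseteq U(W,\p)$, so $Y_d\succeq_dW_d$ for all $d\in\dx{Y}$. An agent $d\in\dx{W}-\dx{Y}$ would have offered her entire list, which would therefore end with $W_d$. Then $W_d\in L(\op{x})$, and so $W_d\in C_H(L(\op{x}))=Y$, which is absurd. Hence $Y\succeq W$. Applying this to the outcomes of two complete runs shows that they coincide.
\qed

\subsection{Proof of Lemma~\ref{lem:sOS}}

Fix $h$. We first show, by induction on length, that every observable process $\op{y}$ with $\set(\op{y})\subseteq\gs_h$ is orderly and satisfies
\begin{equation}\label{eq:prot}
F\cap C_H(\set(\op{y}))\subseteq C_H(F)\quad\text{for every allocation }F\subseteq\set(\op{y}).
\end{equation}
This is trivial for the empty process. For the inductive step, let $\p$ be the profile in which each agent lists exactly her offers in $\op{y}$, in the order made. Then $\op{y}$ is a run at $\p$, and its proper prefixes are orderly. Let $W$ be stable and protected at $\p$. Lemma~\ref{lem:above} gives $U(W,\p)=\set(\op{y})=\Ac(\p)$. So each contract of $W$ is last on its list, that is, $W\subseteq L(\op{y})$. Moreover, $W=C_H(\set(\op{y}))$ by Lemma~\ref{lem:stable}(a). Thus $\op{y}$ is orderly, and \eqref{eq:prot} restates that $W$ is protected.

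Now let $\op{x}=(x_1,\dots,x_n)$ and $\op{y}$ be observable with $\set(\op{x})\subseteq\set(\op{y})$, and let $x_k\in C_H(\set(\op{y}))$. We must show that $x_k\in C_H(\set(\op{x}))$. After deleting the contracts with other institutions and renumbering, we may assume that both processes lie in $\gs_{\hx{x_k}}$. Suppose that $x_k\in L(\op{x}^t)$, as is true for $t=k$. By \eqref{eq:prot} and the orderliness of $\op{x}^t$,
\[
x_k\in C_H(L(\op{x}^t))=C_H(\set(\op{x}^t)).
\]
If $t<n$, the next offer therefore comes from another agent, and $x_k\in L(\op{x}^{t+1})$. By induction, the display holds for $t=n$.
\qed

\subsection{Proof of Lemma~\ref{lem:witness}}

For part (a), let $\p':=\p|(F\cup Y)$. Since $F\subseteq U(Y,\p)$, every contract in $F$ heads its list at $\p'$, so $F\subseteq U(f(\p'),\p')$. Dropping monotonicity gives $f(\p')\succeq'Y$. As $y\in Y$ heads its list, $y\in f(\p')$.

For part (b), we have $\Ac(\p)=F\cup Y\subseteq U(Y,\p)\subseteq\Ac(\p)$. The description of the lists follows from $F\subseteq U(Y,\p)$ and $y\in F\cap Y$. Finally, let $A:=\Ac(\p)\cap\gs_{\hx{y}}$. By Lemma~\ref{lem:stable}(a), $y$ is chosen from $A$, whereas it is rejected from the subset $F\cap\gs_{\hx{y}}$. Under weak substitutability, $A$ is therefore not an allocation.
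\qed

\end{document}
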